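\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\br}{\mathbb R}
\newcommand{\bm}{\mathbf m}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{MainThm1}{Theorem~\ref{thm:main}}
\newtheorem*{MainThm2}{Theorem~\ref{thm:agw}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{Locally compact groups with ergodic conjugation action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a nontrivial locally compact group can act ergodically on itself by conjugation, and we classify the closed subgroups of the second countable groups that do so.
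The same classification holds for groups with a dense conjugacy class.
In particular, such a group need not be totally disconnected, contrary to an expectation of Kechris and Rosendal.
\end{abstract}

\maketitle

\section{Introduction}

A locally compact group is \emph{conjugation-ergodic} if every Borel set that is a union of conjugacy classes is either null or conull for Haar measure.
For locally compact second countable (\emph{lcsc}) groups, this is a measure-theoretic strengthening of the \emph{Rokhlin property}, the existence of a dense conjugacy class.
Many large Polish groups have the Rokhlin property \cite{GW,KR}, but locally compact examples are hard to come by.
Hofmann showed that a nontrivial example cannot be connected, and Wesolek showed that no nontrivial lcsc group has a comeager conjugacy class (see \cite{Wesolek} for both).
The first nontrivial example, a totally disconnected group that is an increasing union of compact open subgroups, was found by Akin--Glasner--Weiss \cite{AGW}.

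This leaves two questions.
First, can the conjugation action of a nontrivial lcsc group be ergodic, and not only topologically transitive?
Second, what can an lcsc group with a dense conjugacy class look like?
On the second question, Kechris--Rosendal write in the introduction of \cite{KR} that it appears likely that such a group must be totally disconnected.

We answer the first question in the affirmative and show that the expectation of Kechris--Rosendal fails.
Both statements follow from a description of all the closed subgroups that can occur.
Call a topological group \emph{pointwise elliptic} if each of its elements lies in a compact subgroup.

\begin{MainThm1}
For an lcsc group \(H\), the following are equivalent.
\begin{enumerate}
\item \(H\) is isomorphic to a closed subgroup of a conjugation-ergodic lcsc group.
\item \(H\) is isomorphic to a closed subgroup of an lcsc group with the Rokhlin property.
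\item \(H\) is pointwise elliptic.
\end{enumerate}
\end{MainThm1}

Pointwise elliptic groups include all compact groups, all discrete torsion groups, and the additive group of \(p\)-adic numbers.
On the other side, Theorem~\ref{thm:main} says that a single infinite cyclic discrete subgroup is enough to rule out a dense conjugacy class.

The construction in Theorem~\ref{thm:main} is an infinite iteration of wreath products, and one may ask whether the original example already suffices.
Let \(\bm=(m_i)_{i\geq0}\) be a sequence of positive integers, and partition a countable set into blocks \(J_i\) with \(|J_i|=m_i\).
Let \(G_\bm\) be the group of permutations preserving all but finitely many blocks, topologized so that \(\prod_i\Sym(J_i)\) is a compact open subgroup.
The group of Akin--Glasner--Weiss is \(G_\bm\) with \(\bm\) strictly increasing.
We say that a group \(G\) is \emph{\(n\)-ergodic} if its action on \(G^n\) by simultaneous conjugation is ergodic.

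\begin{MainThm2}
The group \(G_\bm\) is conjugation-ergodic if and only if \(\bm\) is unbounded.
For \(n\geq2\), it is \(n\)-ergodic if and only if
\[
\sum_{i\,:\,m_i\geq N} m_i^{-N}=\infty \qquad\text{for every } N\geq1.
\]
\end{MainThm2}

So the group of Akin--Glasner--Weiss is conjugation-ergodic.
It is not \(2\)-ergodic, even though it has a dense orbit on \(n\)-tuples for every \(n\) \cite[Section~4]{Wesolek}.

The question of ergodicity is not ours (we recall it being attributed to Kechris), but we know of no earlier answer.
The closest earlier work is \cite{AGW}, where a dense conjugacy class is produced by moving a given element into a distant factor of a compact open subgroup.
We use the same mechanism.
To apply it to an arbitrary pointwise elliptic group, we let the distant factors run through all the compact open subgroups of that group.
To obtain ergodicity, we combine it with two classical tools from probability: the symmetry argument behind the Hewitt--Savage zero--one law \cite{HS} and Mineka's coupling \cite{Mineka}.

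None of our examples is compactly generated, and we do not decide whether a nontrivial compactly generated group can have the Rokhlin property.
A totally disconnected example would settle the problem, recorded in \cite[Section~1]{CRW}, of whether a non-compact compactly generated group without infinite discrete quotients can have all of its contraction groups trivial.

\subsection*{Applications}

The first two corollaries below are proved in Section~\ref{sec:proof}, and the third in Section~\ref{sec:agw}.

\textbf{Identity components.}
The correct restriction on the identity component turns out to be compactness.

\begin{Cor}
\label{cor:connected}
An lcsc group with the Rokhlin property has compact identity component.
Conversely, every compact connected metrizable group is a closed subgroup of the identity component of an lcsc group that is \(n\)-ergodic for all \(n\).
In particular, an lcsc group with the Rokhlin property need not be totally disconnected.
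\end{Cor}

\textbf{Discrete subgroups.}
The groups \(G_\bm\) are amenable, being increasing unions of compact groups.
This is not forced by the Rokhlin property, or even by ergodicity.

\begin{Cor}
\label{cor:discrete}
A countable group is a discrete subgroup of some conjugation-ergodic lcsc group if and only if it is a torsion group.
There is a conjugation-ergodic lcsc group \(G\) that is non-amenable and has no dense orbit in \(G^2\).
\end{Cor}

\textbf{Simple groups.}
Choosing block sizes that grow slowly in Theorem~\ref{thm:agw} gives the following.

\begin{Cor}
\label{cor:simple}
There is a non-discrete, topologically simple, totally disconnected lcsc group \(G\) that is \(n\)-ergodic for all \(n\).
In particular, almost every \(n\)-tuple has a dense orbit in \(G^n\).
\end{Cor}

\subsection*{Motivation}
Halmos \cite[p.~29]{Halmos} asked whether a non-compact locally compact group can have an ergodic automorphism.
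The answer is no, with the totally disconnected case due to Aoki \cite{Aoki}.
For the group of inner automorphisms the situation is reversed: a nontrivial compact group is never conjugation-ergodic, since its characters are non-constant class functions, whereas by Theorem~\ref{thm:main} many non-compact groups are.

A second motivation comes from the theorem of Higman--Neumann--Neumann \cite{HNN} that every countable torsion-free group embeds in a group with two conjugacy classes.
Wesolek \cite{Wesolek} showed that there is no literal analogue for non-discrete groups; for instance, a nontrivial totally disconnected lcsc group has no conull conjugacy class.
Ergodicity is the natural weakening, and Theorem~\ref{thm:main} is the corresponding embedding theorem.

\subsection*{Outline}
Section~\ref{sec:preliminaries} recalls the structure theory we need and proves a zero--one law.
Section~\ref{sec:obstruction} gives the obstruction in Theorem~\ref{thm:main}, and Section~\ref{sec:embedding} gives the construction.
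These are assembled in Section~\ref{sec:proof}.
Theorem~\ref{thm:agw} is proved in Section~\ref{sec:agw}.

\section{Preliminaries}
\label{sec:preliminaries}

All groups are Hausdorff, and \(G^\circ\) denotes the identity component of \(G\).
Null sets refer to Haar measure, and integrals over compact groups are taken with respect to Haar probability measure.
A group \(G\) always acts on \(G^n\) by simultaneous conjugation.

\subsection{Ergodicity and dense orbits}

\begin{Def}
An lcsc group \(G\) is \emph{\(n\)-ergodic} if every \(G\)-invariant Borel subset of \(G^n\) is null or conull.
Thus \(1\)-ergodic means conjugation-ergodic.
\end{Def}

\begin{Lem}
\label{lem:dense}
If \(G\) is \(n\)-ergodic, then almost every point of \(G^n\) has a dense orbit.
\end{Lem}

\begin{proof}
The union of the \(G\)-translates of a nonempty open set is invariant and has positive measure, so it is conull.
Intersect these unions over a countable basis of \(G^n\).
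\end{proof}

\subsection{The structure of locally compact groups}

An element of a topological group is \emph{elliptic} if it lies in a compact subgroup.
A group is \emph{locally elliptic} if each of its finite subsets lies in a compact subgroup.
We will use the following results.

\begin{Thm}
\label{thm:structure}
Let \(G\) be a locally compact group.
\begin{enumerate}
\item \emph{(Gleason--Yamabe, see \cite{MZ}.)} There is an open subgroup \(O\) of \(G\) and a compact normal subgroup \(K\) of \(O\) such that \(O/K\) is a Lie group.
If \(G\) is connected, then it has a largest compact normal subgroup, and the quotient by this subgroup is a Lie group.
\item \emph{(Iwasawa \cite{Iwasawa}, together with (1).)} If \(G\) is connected and non-compact, then it has a closed subgroup isomorphic to \(\br\).
\item \emph{(van Dantzig, see \cite{MZ}.)} If \(G\) is totally disconnected, then its compact open subgroups form a neighborhood basis at the identity.
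\item \emph{(Willis \cite{Willis95}.)} If \(G\) is totally disconnected, then its elliptic elements form a closed set.
\end{enumerate}
\end{Thm}

\begin{Lem}
\label{lem:compact-open}
Let \(H\) be a pointwise elliptic lcsc group.
Then every compact subgroup of \(H\) lies in a compact open subgroup, and \(H\) has only countably many compact open subgroups.
\end{Lem}

\begin{proof}
By Theorem~\ref{thm:structure}(2), \(H^\circ\) is compact.
For the first claim we may therefore pass to \(H/H^\circ\) and assume that \(H\) is totally disconnected.
Let \(D\) be a compact subgroup and let \(V\) be a compact open subgroup.
Since \(D\cap V\) has finite index in \(D\), the subgroup \(V'=\bigcap_{d\in D}dVd^{-1}\) is a finite intersection, and hence is open.
It is normalized by \(D\), so \(DV'\) is a compact open subgroup containing \(D\).
The second claim holds because a compact open set is a finite union of members of any given basis.
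\end{proof}

\subsection{Towers and a zero--one law}

If \(G_0\leq G_1\leq\cdots\) are lcsc groups, each an open subgroup of the next, then their union is an lcsc group in which every \(G_j\) is open.
All of our examples arise in this way.

\begin{Def}
A \emph{tower} consists of lcsc groups \(H_0,H_1,\ldots\) and compact metrizable groups \(C_1,C_2,\ldots\), together with an identification of \(H_j\times C_{j+1}\) with an open subgroup of \(H_{j+1}\) for each \(j\).
Set
\[
T_j=\prod_{i>j}C_i \qquad\text{and}\qquad G_j=H_j\times T_j .
\]
Then \(G_j=(H_j\times C_{j+1})\times T_{j+1}\) is an open subgroup of \(G_{j+1}\).
The \emph{limit} of the tower is \(G=\bigcup_jG_j\).
\end{Def}

Note that \(H_0\) is closed in the open subgroup \(G_0\), and so it is a closed subgroup of the limit.

\begin{Def}
An \emph{\(n\)-harmonic family} on a tower is a sequence of \(H_j\)-invariant Borel functions \(\varphi_j\colon H_j^n\to[0,1]\) such that
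\begin{equation}
\label{eq:harmonic}
\varphi_j(x)=\int_{C_{j+1}^n}\varphi_{j+1}(x,c)\,dc
\end{equation}
for all \(j\geq 0\) and \(x\in H_j^n\).
\end{Def}

\begin{Prop}
\label{prop:zero-one}
Suppose that, in every \(n\)-harmonic family on a tower, each \(\varphi_j\) is constant almost everywhere.
Then the limit \(G\) of the tower is \(n\)-ergodic.
\end{Prop}

\begin{proof}
Let \(A\subset G^n\) be an invariant Borel set, and define
\[
\varphi_j(x)=\int_{T_j^n}\mathbf 1_A(x,t)\,dt \qquad (x\in H_j^n).
\]
Conjugation by an element of \(H_j\) preserves \(A\) and does not change the \(T_j\)-coordinate, so \(\varphi_j\) is \(H_j\)-invariant.
By Fubini's theorem, \(\varphi_j\) is Borel and \eqref{eq:harmonic} holds.
By hypothesis, \(\varphi_j\) is almost everywhere equal to a constant \(a_j\).
Haar measure on \(H_{j+1}\) restricts to a Haar measure on the open subgroup \(H_j\times C_{j+1}\), so \eqref{eq:harmonic} gives \(a_j=a_{j+1}\).
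Write \(a\) for the common value.

Fix \(j\).
Give \(H_j^n\) a probability measure equivalent to Haar measure, and give \(G_j^n=H_j^n\times\prod_{i>j}C_i^n\) the product measure.
For \(k>j\), the conditional expectation of \(\mathbf 1_A\) given the coordinates \(x,c_{j+1},\ldots,c_k\) is \(\varphi_k(x,c_{j+1},\ldots,c_k)\).
This equals \(a\) almost surely, since \(H_j\times C_{j+1}\times\cdots\times C_k\) is an open subgroup of \(H_k\).
By the martingale convergence theorem, \(\mathbf 1_A=a\) almost everywhere on \(G_j^n\).
As \(j\) was arbitrary, \(A\) is null or conull.
\end{proof}

\section{Groups with a dense conjugacy class}
\label{sec:obstruction}

This section establishes the obstruction:

\begin{Thm}
\label{thm:obstruction}
An lcsc group with the Rokhlin property has compact identity component and is pointwise elliptic.
\end{Thm}

We use two immediate observations: the Rokhlin property passes to quotients, and a continuous conjugation-invariant map from a group with the Rokhlin property to a Hausdorff space is constant.
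The next lemma is due to Hofmann (see \cite[Section~5]{Wesolek}); we include a short proof.

\begin{Lem}
\label{lem:linear}
If \(G\) has the Rokhlin property, then every continuous homomorphism \(\rho\colon G\to\mathrm{GL}_d(\br)\) is trivial.
\end{Lem}

\begin{proof}
The characteristic polynomial of \(\rho(g)\) is continuous and conjugation invariant, so it is constant.
Hence every \(\rho(g)\) is unipotent.
By Kolchin's theorem, we may assume that \(\rho(G)\) consists of upper unitriangular matrices.
Let \(N_k\) be the group of such matrices whose first \(k\) superdiagonals vanish.
If \(\rho(G)\subset N_k\), then the induced homomorphism from \(G\) to the abelian group \(N_k/N_{k+1}\) is continuous and conjugation invariant, so \(\rho(G)\subset N_{k+1}\).
By induction, \(\rho\) is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Let \(G\) have the Rokhlin property, and let \(W\) be the largest compact normal subgroup of \(G^\circ\).
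Then \(W\) is normal in \(G\), and \(Q=G/W\) has the Rokhlin property.
Its identity component \(L=G^\circ/W\) is a Lie group with no nontrivial compact normal subgroup.
We claim that \(L\) is trivial.

By Lemma~\ref{lem:linear}, the adjoint representation of \(Q\) on the Lie algebra of \(L\) is trivial.
Hence \(L\) is central in \(Q\), and so \(L\cong\br^d\) for some \(d\geq0\).
Let \(O\leq Q\) and \(K\leq O\) be as in Theorem~\ref{thm:structure}(1).
Since \(O\) is open, it contains \(L\), and \(LK\) is a closed normal subgroup of \(O\).
The group \(O/LK\) is a Lie group, and it is totally disconnected because it is a quotient of \(O/L\).
It is therefore discrete, and \(LK\) is open in \(Q\).
As \(L\cap K\) is a compact subgroup of \(\br^d\), it is trivial, and so \(LK\cong L\times K\).

Suppose that \(g(vk)g^{-1}=v'k'\) with \(g\in Q\), \(v,v'\in L\), and \(k,k'\in K\).
Since \(v\) is central, \((v^{-1}v')k'=gkg^{-1}\) is an elliptic element of the closed subgroup \(LK\).
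Its projection to \(L\) is then elliptic, which forces \(v=v'\).
Thus each conjugacy class of \(Q\) meets the open subgroup \(L\times K\) in a subset of a single slice \(\{v\}\times K\).
Some conjugacy class is dense, so \(d=0\).
This proves the claim, and hence \(G^\circ=W\) is compact.

A dense conjugacy class of \(G/G^\circ\) meets a compact open subgroup, and so it consists of elliptic elements.
By Theorem~\ref{thm:structure}(4), every element of \(G/G^\circ\) is elliptic.
Since \(G^\circ\) is compact, the preimage in \(G\) of a compact subgroup of \(G/G^\circ\) is compact.
Therefore \(G\) is pointwise elliptic.
\end{proof}

\section{Pointwise elliptic groups}
\label{sec:embedding}

We now turn to the construction:

\begin{Thm}
\label{thm:embedding}
Let \(H\) be a pointwise elliptic lcsc group.
There is a tower with \(H_0=H\) whose limit is conjugation-ergodic.
If \(H\) is locally elliptic, then the limit is \(n\)-ergodic for every \(n\).
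\end{Thm}

Section~\ref{sec:enlarge} describes a single step of the tower.
Section~\ref{sec:average} shows that averaging an invariant function over this step makes it constant, and Section~\ref{sec:proof4} completes the proof.

\subsection{One step of the tower}
\label{sec:enlarge}

Throughout this subsection and the next, \(H\) is a pointwise elliptic lcsc group.
By Lemma~\ref{lem:compact-open}, there is a sequence \(K_1,K_2,\ldots\) of compact open subgroups of \(H\) in which \emph{every} compact open subgroup of \(H\) occurs infinitely often.
For \(m\geq0\), let
\[
B_m=H^{\{0,\ldots,m\}}\times\prod_{i>m}K_i ,
\]
and let \(S_m=\Sym(\{0,\ldots,m\})\) act on \(B_m\) by permuting the first \(m+1\) coordinates.
Since \(K_{m+1}\) is open in \(H\), the group \(B_m\rtimes S_m\) is an open subgroup of \(B_{m+1}\rtimes S_{m+1}\).
Define
\[
H^+=\bigcup_{m\geq0}\,(B_m\rtimes S_m) \qquad\text{and}\qquad C(H)=\prod_{i\geq1}K_i .
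\]
Then \(H^+\) is an lcsc group, \(C(H)\) is compact and metrizable, and \(H\times C(H)=B_0\) is an open subgroup of \(H^+\).
Apart from the fact that the subgroups \(K_i\) vary, this is the usual locally compact wreath product (see \cite{Cornulier}).

\begin{Lem}
\label{lem:preserve}
The group \(H^+\) is pointwise elliptic.
If \(H\) is locally elliptic, then so is \(H^+\).
\end{Lem}

\begin{proof}
Let \(g\in B_m\rtimes S_m\).
Some positive power \(g^r\) lies in \(B_m\).
The first \(m+1\) coordinates of \(g^r\) lie in compact subgroups of \(H\), and the remaining ones lie in the \(K_i\), so \(\langle g^r\rangle\) has compact closure.
As \(\langle g\rangle\) is a finite union of cosets of \(\langle g^r\rangle\), it also has compact closure.

Now suppose that \(H\) is locally elliptic, and let \(F\) be a finite subset of \(B_m\rtimes S_m\).
There is a compact subgroup \(D\) of \(H\) containing the first \(m+1\) coordinates of the \(B_m\)-component of every element of \(F\).
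Then \(F\) lies in the compact group \(\bigl(D^{\{0,\ldots,m\}}\times\prod_{i>m}K_i\bigr)\rtimes S_m\).
\end{proof}

\subsection{Averaging invariant functions}
\label{sec:average}

\begin{Prop}
\label{prop:average}
Let \(n\geq 1\), and suppose that any \(n\) elements of \(H\) lie in a common compact subgroup.
If \(f\colon (H^+)^n\to[0,1]\) is an \(H^+\)-invariant Borel function, then
\[
\bar f(x)=\int_{C(H)^n}f(x,c)\,dc
\]
is constant almost everywhere on \(H^n\).
\end{Prop}

\begin{proof}
Fix a compact open subgroup \(K\) of \(H\), and let \(I=\{i\geq1:K_i=K\}\), an infinite set.
Consider the probability space
\[
\Omega=(K\times C(H))^n=K^n\times\prod_{i\geq1}K_i^n ,
\]
whose coordinates \(x_0\in K^n\) and \(x_i\in K_i^n\) are independent.
For \(i\in I\), conjugation by the transposition \((0\ i)\in H^+\) maps \(\Omega\) to itself by exchanging \(x_0\) and \(x_i\).
This exchange preserves both the measure and \(f\).

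Let \(u\in L^2(K^n)\) be the restriction of \(\bar f\) minus its mean, and let \(u_i=u(x_i)\in L^2(\Omega)\) for \(i\in I\cup\{0\}\).
Integrating out all the coordinates other than \(x_0\) gives \(\langle f,u_0\rangle=\|u\|^2\).
By the symmetry above, \(\langle f,u_i\rangle=\|u\|^2\) for every \(i\in I\).
The functions \(u_i\) are independent with mean zero, so they are pairwise orthogonal.
Hence, for any \(r\) distinct indices \(i_1,\ldots,i_r\in I\),
\[
r\|u\|^2=\langle f,u_{i_1}+\cdots+u_{i_r}\rangle\leq\|u_{i_1}+\cdots+u_{i_r}\|=\sqrt r\,\|u\| .
\]
Letting \(r\to\infty\) shows that \(u=0\).
So \(\bar f\) is almost everywhere equal to a constant \(a_K\) on \(K^n\).

If \(K'\) is another compact open subgroup, then \((K\cap K')^n\) has positive measure, and so \(a_K=a_{K'}\).
By the hypothesis and Lemma~\ref{lem:compact-open}, the countably many sets \(K^n\) cover \(H^n\).
The proposition follows.
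\end{proof}

\subsection{Proof of Theorem~\ref{thm:embedding}}
\label{sec:proof4}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Set \(H_0=H\), and recursively define \(H_{j+1}=H_j^+\) and \(C_{j+1}=C(H_j)\).
By Lemma~\ref{lem:preserve}, each \(H_j\) is pointwise elliptic, so the recursion makes sense and defines a tower.

Let \((\varphi_j)\) be a \(1\)-harmonic family.
Proposition~\ref{prop:average}, applied to \(H_j\) with \(n=1\) and \(f=\varphi_{j+1}\), shows that \(\varphi_j\) is constant almost everywhere.
By Proposition~\ref{prop:zero-one}, the limit is conjugation-ergodic.

If \(H\) is locally elliptic, then so is each \(H_j\), again by Lemma~\ref{lem:preserve}.
The hypothesis of Proposition~\ref{prop:average} then holds for all \(n\), and the same argument shows that the limit is \(n\)-ergodic.
\end{proof}

\section{Classifying the closed subgroups: the proof of Theorem~\ref{thm:main}}
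\label{sec:proof}

\begin{Thm}
\label{thm:main}
For an lcsc group \(H\), the following are equivalent.
\begin{enumerate}
\item \(H\) is isomorphic to a closed subgroup of a conjugation-ergodic lcsc group.
\item \(H\) is isomorphic to a closed subgroup of an lcsc group with the Rokhlin property.
\item \(H\) is pointwise elliptic.
\end{enumerate}
\end{Thm}

\begin{proof}
By Lemma~\ref{lem:dense}, (1) implies (2).
A closed subgroup of a pointwise elliptic group is pointwise elliptic, so (2) implies (3) by Theorem~\ref{thm:obstruction}.
The first group of a tower is a closed subgroup of the limit, so (3) implies (1) by Theorem~\ref{thm:embedding}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:connected}]
The first statement is part of Theorem~\ref{thm:obstruction}.
A compact metrizable group is locally elliptic, so by Theorem~\ref{thm:embedding} it is a closed subgroup of an lcsc group \(G\) that is \(n\)-ergodic for all \(n\).
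If it is connected, then it lies in \(G^\circ\).
For the last statement, start with the circle and apply Lemma~\ref{lem:dense}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:discrete}]
A discrete group is pointwise elliptic exactly when it is a torsion group, so the first statement is a case of Theorem~\ref{thm:main}.

Let \(H\) be the free Burnside group on two generators \(a\) and \(b\) of a sufficiently large odd exponent.
This is a non-amenable torsion group \cite{Adian}.
Let \(G\) be the limit given by Theorem~\ref{thm:embedding}.
Amenability passes to closed subgroups, so \(G\) is non-amenable.
Within the open subgroup \(G_0=H\times T_0\), consider the open sets of pairs
\[
(\{1\}\times T_0)^2 \qquad\text{and}\qquad (\{a\}\times T_0)\times(\{b\}\times T_0).
\]
Every pair in the first set lies in a compact subgroup.
No pair in the second set does, since it generates a subgroup that projects onto the infinite discrete group \(H\).
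Hence no orbit in \(G^2\) meets both sets.
\end{proof}

\section{The groups of Akin, Glasner, and Weiss}
\label{sec:agw}

Recall that \(J_0,J_1,\ldots\) are disjoint finite sets with \(|J_i|=m_i\).
Write \(J^j=J_0\cup\cdots\cup J_j\).
Then \(G_\bm\) is the limit of the tower with \(H_j=\Sym(J^j)\) and \(C_i=\Sym(J_i)\).

\begin{Thm}
\label{thm:agw}
The group \(G_\bm\) is conjugation-ergodic if and only if \(\bm\) is unbounded.
For \(n\geq2\), it is \(n\)-ergodic if and only if
\[
\sum_{i\,:\,m_i\geq N} m_i^{-N}=\infty \qquad\text{for every } N\geq1.
\]
\end{Thm}

We first set up some notation for random permutations.
Fix \(n\geq1\).
An \(n\)-tuple of permutations of a finite set is an action of the free group of rank \(n\) on that set.
We call the isomorphism class of this action the \emph{type} of the tuple, and the cardinality of the set its \emph{size}.
Two tuples of permutations of the same set are simultaneously conjugate if and only if they have the same type.
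We write \(\alpha+\beta\) for the disjoint union of two types.

Let \(P_m\) be the law of the type of a uniformly random \(n\)-tuple of permutations of \(m\) points.
By the orbit--stabilizer theorem, a type \(\gamma\) of size \(m\) has probability
\begin{equation}
\label{eq:type}
P_m(\gamma)=\frac{(m!)^{1-n}}{|\Aut(\gamma)|}.
\end{equation}

\begin{Lem}
\label{lem:no-short}
Let \(M>N\geq1\).
The \(P_M\)-probability that every orbit has more than \(N\) points is at least \(1/(2N+1)\).
\end{Lem}

\begin{proof}
Orbits are unions of cycles of the first permutation.
It is therefore enough to bound the probability \(q_M\) that a uniformly random permutation of \(M\) points has no cycle of length at most \(N\).
We have \(q_0=1\) and \(q_1=\cdots=q_N=0\).
The length of the cycle through a given point is uniform in \(\{1,\ldots,M\}\), and given that cycle the rest of the permutation is uniform.
Hence, for \(M>N\),
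\[
q_M=\frac1M\Bigl(1+\sum_{l=N+1}^{M-N-1}q_l\Bigr).
\]
If \(M\leq2N+1\), then \(q_M=1/M\geq 1/(2N+1)\).
If \(M>2N+1\), then the sum has \(M-2N-1\) terms, and by induction
\[
q_M\geq\frac1M\Bigl(1+\frac{M-2N-1}{2N+1}\Bigr)=\frac1{2N+1}. \qedhere
\]
\end{proof}

The next lemma finds a fair coin toss inside \(P_m\).

\begin{Lem}
\label{lem:coin}
Let \(\alpha\) and \(\beta\) be distinct types of size \(N\), and let \(m>2N\).
Then \(P_m=p\,\mu+(1-p)\,\nu\) for some probability measures \(\mu\) and \(\nu\) and some \(p\leq 1\), where
\[
p\geq\frac{m^{-N(n-1)}}{(2N+1)\,N!}
\]
and \(\mu\) is the law of \(\xi+\rho\), with \(\xi\) uniform in \(\{\alpha,\beta\}\) and \(\rho\) a random type independent of \(\xi\).
\end{Lem}

\begin{proof}
Let \(R\) be the set of types of size \(m-N\) all of whose orbits have more than \(N\) points, and put \(\varepsilon=m^{-N(n-1)}/N!\).
Let \(\gamma\in\{\alpha,\beta\}\) and \(\rho\in R\).
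Within \(\gamma+\rho\), the summand \(\gamma\) is the union of the orbits with at most \(N\) points.
It follows that distinct pairs \((\gamma,\rho)\) give distinct types \(\gamma+\rho\), and that \(\Aut(\gamma+\rho)=\Aut(\gamma)\times\Aut(\rho)\).
By \eqref{eq:type},
\[
P_m(\gamma+\rho)=\Bigl(\frac{(m-N)!}{m!}\Bigr)^{n-1}\frac{P_{m-N}(\rho)}{|\Aut(\gamma)|}\geq\varepsilon\,P_{m-N}(\rho).
\]
Now let \(\rho\) have the law \(P_{m-N}\) conditioned on \(R\), let \(\mu\) be the law of \(\xi+\rho\), and set \(p=2\varepsilon P_{m-N}(R)\).
The inequality above says that \(P_m\geq p\mu\), which gives the decomposition.
The lower bound on \(p\) follows from Lemma~\ref{lem:no-short}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:agw}]
We will show that, for every \(n\geq1\), the group \(G_\bm\) is \(n\)-ergodic if and only if
\begin{equation}
\label{eq:criterion}
\sum_{i\,:\,m_i\geq N}m_i^{-N(n-1)}=\infty\qquad\text{for every }N\geq1 .
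\end{equation}
For \(n=1\), this says that \(\bm\) is unbounded.
For \(n\geq2\), it is equivalent to the condition in the statement: it implies that condition by termwise comparison, and it follows from that condition applied with \(N(n-1)\) in place of \(N\).

\textbf{Case 1:} \eqref{eq:criterion} holds.
Let \((\varphi_j)\) be an \(n\)-harmonic family.
By invariance, we can view \(\varphi_j\) as a function on types of size \(|J^j|\).
Fix \(j\), let \(N=|J^j|\), and let \(\alpha\) and \(\beta\) be distinct types of size \(N\).
By Proposition~\ref{prop:zero-one}, it suffices to show that \(\varphi_j(\alpha)=\varphi_j(\beta)\).

Let \(X_{j+1},X_{j+2},\ldots\) be independent random types, where \(X_i\) has law \(P_{m_i}\).
Iterating \eqref{eq:harmonic} gives, for \(k>j\) and \(\gamma\in\{\alpha,\beta\}\),
\begin{equation}
\label{eq:walk}
\varphi_j(\gamma)=\mathbb E\,\varphi_k(\gamma+X_{j+1}+\cdots+X_k).
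\end{equation}
Whenever \(m_i>2N\), we sample \(X_i\) using the decomposition \(P_{m_i}=p_i\mu_i+(1-p_i)\nu_i\) of Lemma~\ref{lem:coin}.
That is, with probability \(p_i\) we declare \(i\) \emph{active} and set \(X_i=\xi_i+\rho_i\), and otherwise we sample \(X_i\) from \(\nu_i\); all these choices are independent.
Indices with \(m_i\leq2N\) are never active.
Applying \eqref{eq:criterion} with \(2N+1\) in place of \(N\) shows that \(\sum_ip_i=\infty\).
By the second Borel--Cantelli lemma, the number \(r_k\) of active indices in \(\{j+1,\ldots,k\}\) tends to infinity almost surely.

Fix \(k\), and condition on all the choices other than the coins \(\xi_i\).
With \(r=r_k\), we then have
\[
X_{j+1}+\cdots+X_k=\delta+Z\alpha+(r-Z)\beta ,
\]
where \(\delta\) is a fixed type and \(Z\) is binomial with parameters \(r\) and \(1/2\).
For \(0\leq z\leq r+1\), put
\[
\psi(z)=\varphi_k\bigl(\delta+z\alpha+(r+1-z)\beta\bigr)\in[0,1].
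\]
The integrand in \eqref{eq:walk} is \(\psi(Z+1)\) when \(\gamma=\alpha\), and it is \(\psi(Z)\) when \(\gamma=\beta\).
The binomial law is unimodal, so the total variation distance between the laws of \(Z\) and \(Z+1\) is its largest atom, \(b(r)=2^{-r}\binom{r}{\lfloor r/2\rfloor}\).
Removing the conditioning, we obtain
\[
|\varphi_j(\alpha)-\varphi_j(\beta)|\leq\mathbb E\,b(r_k).
\]
Since \(b\leq1\) and \(b(r)\to0\) as \(r\to\infty\), the right-hand side tends to zero as \(k\to\infty\).
Hence \(\varphi_j(\alpha)=\varphi_j(\beta)\).

\textbf{Case 2:} the sum in \eqref{eq:criterion} is finite for some \(N\).
For \(g\in G_\bm^n\), let \(Y(g)\) be the number of orbits with exactly \(N\) points of the group generated by the entries of \(g\).
Then \(Y\) is an invariant Borel function.
Choose \(j\) with \(|J^j|>N\), and let \(g\) be Haar random in the compact open subgroup \(G_j^n\).
We have \(Y=Y'+Y''\), where \(Y'\) counts the orbits inside \(J^j\) and \(Y''\) counts the others; these two variables are independent.

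In a block of size \(m\geq N\) outside \(J^j\), a given subset with \(N\) points is invariant with probability \(\binom mN^{-n}\).
So the expected number of orbits with \(N\) points in this block is at most
\[
\binom mN^{1-n}\leq\Bigl(\frac Nm\Bigr)^{N(n-1)}.
\]
By assumption these bounds have a finite sum, and so \(Y''\) is finite almost surely.
The variable \(Y'\) is not almost surely constant: it vanishes when the first entry of \(g\) permutes \(J^j\) cyclically, and it is positive when every entry acts on \(J^j\) as the same \(N\)-cycle.
A sum of two independent finite random variables is almost surely constant only if both summands are.
Therefore \(Y\) is not constant almost everywhere, and \(G_\bm\) is not \(n\)-ergodic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
Let \(m_i=\lceil\log(i+2)\rceil\) and \(G=G_\bm\).
This group is totally disconnected and non-discrete, and it is \(n\)-ergodic for all \(n\) by Theorem~\ref{thm:agw}.
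The statement about dense orbits follows from Lemma~\ref{lem:dense}.

Topological simplicity is a standard argument (compare \cite[Section~3]{Willis07}).
The group \(F\) of finitely supported permutations is dense and normal in \(G\), and its centralizer is trivial.
A nontrivial closed normal subgroup \(M\) of \(G\) therefore meets \(F\) nontrivially, and so it contains all even permutations in \(F\).
For each large \(i\), choose a transposition \(\tau_i\) supported in \(J_i\); then \(\tau_i\to1\).
Every transposition \(\tau\) is the limit of the even permutations \(\tau\tau_i\).
Hence \(M\) contains \(F\), and so \(M=G\).
\end{proof}

\end{document}
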